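\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{S}}
\newcommand{\Dp}{\mathrm{D}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\Cyc}{\mathbf{C}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{O^*(\eps)}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Heteroclinic Switching for Populations of Arbitrary Size]{Stability of Heteroclinic Switching between Oscillator Populations of Arbitrary Size}
\author{Claude}
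\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled populations of identical phase oscillators can have heteroclinic cycles along which the populations take turns in losing synchrony. Bick and Lohse determined the stability of these cycles for two oscillators per population and asked what happens for larger populations. We treat every population size $N\geq3$ and any number of populations, for weak coupling. The cycle exists and lies in a compact set made of finitely many hyperbolic equilibria and their connections. Under explicit conditions this set attracts an open set of initial conditions, almost all of which switch forever. For three populations our stability condition is necessary and sufficient. For four populations we obtain a heteroclinic network and attraction along its principal cycle. For $N=3$ the closure of the cycle itself is essentially asymptotically stable.
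\end{abstract}

\maketitle

\section{Introduction}

When populations of identical oscillators interact through their order parameters, a loss of synchrony can travel from one population to the next. A desynchronized population rotates at a different frequency from the others, so the resulting motion switches between patterns of localized frequency synchrony. Bick~\cite{Bick18} explained this by heteroclinic cycles and observed it numerically for populations of eleven oscillators. He proved that such cycles exist for three populations of $N=2$ or $N=3$ oscillators~\cite{Bick19}. For larger systems, Bick, B\"ohle and Kuehn~\cite{BBK} found necessary conditions in the mean-field limit, and Lee and Krischer~\cite{LK} studied related switching numerically.

Stability was analyzed by Bick and Lohse~\cite{BL} for $N=2$, using the transition matrices of quasi-simple cycles~\cite{GC}. For three populations they showed that the cycle is either asymptotically stable or completely unstable. For four populations they computed the stability indices of the two cycles of a network. They left the case $N>2$ open, and their method does not extend to it. The connections come in continua, as in~\cite{AC}, the splay states have complex eigenvalues, and the unstable manifolds contain trajectories that miss the next saddle. To our knowledge, neither existence for $N\geq4$ nor stability for any $N\geq3$ has been proved.

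Here we prove both for the equations of~\cite{BL} with weak coupling, for all $N\geq3$ and any number $M\geq 3$ of populations. The cycle is part of a compact set~$\Net$ of finitely many equilibria and their connections (Theorem~\ref{thm:exist}). At the additional equilibria a single oscillator has split off a synchronized population, and these equilibria cannot be left out. Our main result, Theorem~\ref{thm:main}, gives explicit conditions under which~$\Net$ is asymptotically stable relative to an explicit set of initial conditions. This set has positive density at every point of the cycle. For $N=3$ almost all nearby trajectories, in the sense of density, also avoid the additional equilibria well enough to converge to the closure of the cycle (Theorem~\ref{thm:eas}). Theorems~\ref{thm:three} and~\ref{thm:four} apply this to the two coupling schemes of~\cite{BL}.

In place of return maps we follow two quantities for each population. One is the Lyapunov function of Watanabe and Strogatz~\cite{WS}. The other is the vector of cross-ratios, which sinusoidal coupling conserves~\cite{MMS}; its drift under perturbations was used in~\cite{RZP} to study periodic orbits. Our stability conditions are in the spirit of Hofbauer's average Lyapunov functions~\cite{Hof}, and the estimate for $N=3$ is a volume argument of the kind used for large deviations~\cite{Young}.

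Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:single} collects estimates for one population. The general existence and stability theorems are proved in Section~\ref{sec:many}. Sections~\ref{sec:three} and~\ref{sec:four} deal with three and four populations, and Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heteroclinic cycles and notions of stability}
A \emph{heteroclinic cycle} is a cyclic sequence of hyperbolic equilibria with a trajectory from each to the next. Let $A$ be a compact invariant set and $U$ a neighborhood of it. The \emph{local basin} of~$A$ in~$U$ consists of the points whose forward trajectories stay in~$U$ and converge to~$A$. The set~$A$ is
\begin{itemize}
\item \emph{asymptotically stable relative to~$\Upsilon$} if every local basin contains all points of~$\Upsilon$ that are close enough to~$A$;
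\item \emph{essentially asymptotically stable (e.a.s.)} if this holds for a set~$\Upsilon$ whose share of the Lebesgue measure of the $h$-neighborhood $B_h(A)$ tends to one as $h\to0$~\cite{Mel,Bra};
\item \emph{fragmentarily asymptotically stable (f.a.s.)} if every local basin has positive measure, and \emph{completely unstable} otherwise~\cite{Pod}.
\end{itemize}
The local stability index~\cite{PA} at a point, where it is defined, is the exponent with which the share of the local basin in a ball of radius~$h$ tends to one (positive index) or to zero (negative index).

We use one fact from Conley theory~\cite{Con}. An $\alpha$- or $\omega$-limit set is internally chain transitive. Hence, if it lies in a compact invariant set with an attractor, it lies in that attractor or in the dual repeller.

\subsection{Coupled populations of phase oscillators}
Let $\theta_{\sigma,k}\in\Tor=\mathbb R/2\pi\mathbb Z$ be the phase of oscillator $k\leq N$ in population $\sigma\leq M$, where $N,M\geq3$. Put $Z_\sigma=\frac1N\sum_k e^{i\theta_{\sigma,k}}$ and $R_\sigma=|Z_\sigma|$. Fix a real matrix $(K_{\sigma\tau})$ with zero diagonal and an even number $\nu>0$ divisible by~$N$, and let
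\[
g(\vartheta)=\sin(\vartheta+\alpha)-r\sin(\nu(\vartheta+\alpha)),\qquad
\Gamma_\sigma=\sum_\tau K_{\sigma\tau}(1-R_\tau^2).
\]
The equations with nonpairwise coupling in~\cite[Appendix~A]{BL} are
\begin{equation}\label{eq:model}
\dot\theta_{\sigma,k}=\omega+\sum_{j\neq k}\big(g(\theta_{\sigma,j}-\theta_{\sigma,k})+K\Gamma_\sigma\cos(\theta_{\sigma,j}-\theta_{\sigma,k}+\alpha)\big),
\end{equation}
with $K>0$. They approximate the system with state-dependent phase shift
\begin{equation}\label{eq:shift}
\dot\theta_{\sigma,k}=\omega+\sum_{j\neq k}g(\theta_{\sigma,j}-\theta_{\sigma,k}+K\Gamma_\sigma).
\end{equation}
The simulations for $N=11$ in~\cite{Bick18} use $\nu=2N$.

Both systems commute with permutations and common phase shifts within each population. We factor out the phase shifts throughout. For $\alpha\in(0,\pi)$ define $\beta$ and $\rho$ by
\[
\cos\alpha=K\beta,\qquad (-1)^{\nu/2+1}\nu r=K\rho .
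\]
In the slow time $s=NKt$, both systems take the form
\begin{equation}\label{eq:nf}
\theta_{\sigma,k}'=\im\big((v_\sigma+iK^{-1})Z_\sigma e^{-i\theta_{\sigma,k}}\big)+\rho\,Y_k(\theta_\sigma)+W_{\sigma,k}(\theta),
\end{equation}
where
\[
v_\sigma=\beta-\Gamma_\sigma,\qquad Y_k(\phi)=\frac1{N\nu}\sum_j\sin(\nu(\phi_j-\phi_k)),
\]
and $\|W\|_{C^2}=O(K)$; see Appendix~\ref{app}. We allow any smooth~$W$ with the above symmetries. A statement holds \emph{for weak coupling} if it holds whenever $K$ and $\|W\|_{C^2}$ are small enough, all other data being fixed. Our results therefore cover open sets of parameters in~\eqref{eq:model} and~\eqref{eq:shift}.

For one population, $\Sp$ denotes full synchrony, $\Dp$ the set of splay states (equally spaced phases), and $\Ep\supset\Sp$ the set on which at least $N-1$ phases agree. By symmetry these sets are invariant, whatever the other populations do, and the cyclic order of the oscillators is preserved~\cite{AS}. We write $d$ for the distance of a population from~$\Sp$.

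\section{A Single Oscillator Population}\label{sec:single}

In this section $\phi=\theta_\sigma$ and we drop the index~$\sigma$. Constants $C$ may change from line to line. They never depend on $K$, $W$, or the numbers $\eps,L,X$ introduced below. In Lemmas~\ref{lem:geom} and~\ref{lem:dyn} they depend only on $N$ and~$\nu$.

\subsection{Level and shape}
Suppose that the phases are distinct, and label them in cyclic order. With $\chi_{jk}=|e^{i\phi_j}-e^{i\phi_k}|$ put
\[
H=-\frac1N\sum_k\log\frac{\chi_{k,k+1}}{2\sin(\pi/N)},\qquad x=\log(e^H-1).
\]
By concavity of $\log\sin$ we have $H\geq0$, with equality only on~$\Dp$. We call $x$ the \emph{level}. It is $-\infty$ on~$\Dp$ and $+\infty$ where two phases agree. Note that $e^{-H}\leq Cd$.

For distinct $i,j,k,l$ let $\Lambda_{ijkl}$ be $\log(\chi_{ij}\chi_{kl}/\chi_{il}\chi_{kj})$ minus its value on~$\Dp$. The \emph{shape} is $\Delta=|\Lambda|=\max|\Lambda_{ijkl}|$. We set $\Delta=0$ on~$\Ep$, and $\Delta=\infty$ at all other points where two phases agree. For $N=3$ we have $\Delta\equiv0$.

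\begin{lem}\label{lem:geom}
\begin{enumerate}[(i)]
\item If $\Delta\leq1$, then $\dist(\phi,\Ep)\leq Ce^{-H/2}$. In particular, $\{\Delta\leq\lambda\}$ is compact for $\lambda\leq1$.
\item Near $\Dp$ we have $H\asymp\dist(\phi,\Dp)^2$, $\Delta\leq C\sqrt H$ and $R^2\leq H+CH^{3/2}$.
\item $\min(H,1)\leq C(R^2+\Delta^2)$.
\item For each $\lambda>0$, the set $\{\Delta<\lambda\}$ contains the part near~$\Sp$ of an open cone with vertex~$\Sp$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Some neighbors $i,j$ have $\chi_{ij}\leq Ce^{-H}$. For any two other indices $k,l$ we get $\chi_{il}\chi_{kj}\leq C\chi_{ij}\chi_{kl}\leq Ce^{-H}$. So all phases but at most one are within $Ce^{-H/2}$ of~$\phi_i$.

(ii) Write $\phi_k=2\pi k/N+\xi_k$ with $\sum\xi_k=0$. Then
\[
H=\frac{1}{8N\sin^2(\pi/N)}\sum_k(\xi_{k+1}-\xi_k)^2+O(|\xi|^3).
\]
If $\re(Ae^{-2\pi ik/N})$ is the first Fourier component of~$\xi$, it contributes $|A|^2/4$ to this quadratic form, and $Z=iA/2+O(|\xi|^2)$.

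(iii) Suppose that $(R^2+\Delta^2)/\min(H,1)\to0$ along a sequence. On $\Ep$ we have $R\geq(N-2)/N$. So by~(i) a subsequence converges to a point with distinct phases and $R=\Delta=0$. Since cross-ratios determine a configuration up to a M\"obius map of the disc, this point is, up to rotation, the image of a splay state under $z\mapsto(z+u)/(1+uz)$ with $0\leq u<1$. For $u>0$ this map increases the real part of every $z\neq\pm1$ on the circle, which gives $\re Z>0$. Hence the limit lies in~$\Dp$.

At $\Dp$ the kernel of the derivative of~$\Lambda$ consists of the first Fourier components. Indeed, these are infinitesimal M\"obius maps. After subtracting one of them and a constant we may assume $\xi_1=\xi_2=\xi_3=0$, and then $\partial_k\Lambda_{123k}\neq0$ forces $\xi_k=0$. The derivative of~$Z$ is injective on this kernel. Thus $R^2+\Delta^2\geq H/C$ near~$\Dp$, a contradiction.

(iv) For $\phi=hu$ with distinct $u_k$, the vector $\Lambda$ converges as $h\to0$, locally uniformly in~$u$. The limit vanishes for $u_k=\tan(\pi k/N+u_0)$.
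\end{proof}

Let $\eps>0$ be small compared with~$|\rho|\neq0$, and assume $K,\|W\|_{C^2}\leq\eps$.

\begin{lem}\label{lem:dyn}
There are bounded functions $\Psi$, $P$ and $Q\geq0$ of~$\phi$ such that
\begin{equation}\label{eq:x}
H'=vR^2+\rho\Psi+O(\eps),\qquad x'=vQ+\rho P+O(\eps).
\end{equation}
For $x\geq0$ all three equal $1+O(d)$. For $x\leq0$ we have
\[
\Psi=-2H+O(H^{3/2}),\qquad P=-2+O(e^{x/2}),\qquad Q\leq1+O(e^{x/2}).
\]
Moreover,
\begin{align}
|\Lambda'|&\leq C|\rho|e^{-|x|/2}&&\text{if }\Delta\leq1,\label{eq:drift}\\
|\Lambda'+\rho\Lambda|&\leq C(|\rho|e^{x}+\eps e^{x/2})&&\text{if }x\leq0.\label{eq:driftD}
\end{align}
\end{lem}

\begin{proof}
The derivative of $\log\chi_{jk}$ along an equivariant field~$U$ is
\[
F_{jk}=\tfrac12\cot\tfrac{\phi_j-\phi_k}2\,(U_j-U_k).
\]
Since $U_j=U_k$ when $\phi_j=\phi_k$, it extends to the whole torus with $C^1$-norm at most $C\|U\|_{C^2}$. For the first term of~\eqref{eq:nf},
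\[
F_{jk}=-\tfrac12\re\big((v+iK^{-1})Z(e^{-i\phi_j}+e^{-i\phi_k})\big).
\]
This term therefore contributes $vR^2$ to~$H'$ and nothing to~$\Lambda'$, as in~\cite{WS,MMS}.

Let $\Psi$ be the derivative of~$H$ along~$Y$. Put $Q=R^2/(1-e^{-H})$ and $P=\Psi/(1-e^{-H})$. Modulo phase shifts, $Y$ and $W$ vanish on $\Sp$ and~$\Dp$. As $N$ divides~$\nu$, the linearization of~$Y$ at both is minus the identity. With Lemma~\ref{lem:geom}(ii), this gives~\eqref{eq:x}, the expansions, \eqref{eq:driftD}, and~\eqref{eq:drift} for $x\leq0$.

Finally, $\Lambda_{ijkl}'=F_{ij}+F_{kl}-F_{il}-F_{kj}$, computed for $U=\rho Y+W$. By symmetry this vanishes if $\phi_i=\phi_k$ or $\phi_j=\phi_l$, and hence on~$\Ep$. Now Lemma~\ref{lem:geom}(i) gives~\eqref{eq:drift} for $x\geq0$.
\end{proof}

For later use we note that the first term of~\eqref{eq:nf} has divergence
\begin{equation}\label{eq:div}
v(1-NR^2).
\end{equation}

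We now fix some numbers that depend only on $N$ and~$\nu$. Put $\zeta(x)=\min(1,e^{x/2})$. By Lemma~\ref{lem:geom}(iii) there are $\eta_0,q_0\in(0,1]$ with
\[
Q\geq q_0\quad\text{whenever}\quad\Delta\leq\eta_0\zeta(x).
\]
Choose $x_0\leq-1$ so that, for $x\leq x_0+1$ and $\eps$ small, $P\leq-1$ and the right side of~\eqref{eq:driftD} is at most $|\rho|\eta_0e^{x/2}/10$. If $\rho>0$ and $x\leq\bar x\leq x_0+1$ on $[s_0,s]$, it follows that
\begin{equation}\label{eq:reset}
\Delta(s)\leq e^{-\rho(s-s_0)}\Delta(s_0)+(1-e^{-\rho(s-s_0)})\tfrac{\eta_0}{10}e^{\bar x/2}.
\end{equation}
Put
\[
\eta=\tfrac15\eta_0e^{x_0/2},\qquad G=\{\Delta\leq5\eta\}.
\]
Then $Q\geq q_0$ on $G\cap\{x\geq x_0\}$. Lastly, take $\rho_0\leq q_0/8$ with $\rho_0\sup|P|\leq q_0/8$, and so small that a drift bound $C\rho_0/q_0$ in the proof of Lemma~\ref{lem:pass} is at most~$\eta/2$. \emph{From now on $|\beta|,|\rho|\leq\rho_0$.}

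\subsection{Passages between synchrony and splay phase}
A population near $\Ep$ need not be near~$\Sp$, but it is so on average.

\begin{lem}\label{lem:avg}
Given $\eps$, there is $L$ such that for weak coupling the following holds. If $x\geq L-1$ and $\Delta\leq1$ on a time interval~$J$, then $\int_Jd\,\mathrm ds\leq\eps(1+|J|)$.
\end{lem}

\begin{proof}
In the fast time $s/K$, the equation for~$\phi$ is $O(K)$-close to $\dot\phi_k=\re(Ze^{-i\phi_k})$. On $\Ep$, let $\psi$ be the phase of the single oscillator relative to the cluster. The limit equation there is $\dot\psi=-\frac{N-2}N(1-\cos\psi)$. Its solutions spend a uniformly bounded time outside any neighborhood of~$\Sp$. So there is $t_*$ such that all of them have average distance at most $\eps/2$ from~$\Sp$ over $[0,t_*]$. By Lemma~\ref{lem:geom}(i) and continuous dependence, the true average over any window of slow length $Kt_*$ in~$J$ is at most~$\eps$, if $L$ is large and $K$ small. The remainder of~$J$ contributes at most $CKt_*\leq\eps$.
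\end{proof}

We also require $e^{-L/2}\leq\eps$. The symbol $\Oe$ denotes a function of time whose absolute value has integral at most $C\eps(1+|J|)$ over every interval~$J$. We say that $x$ \emph{increases at rate} $\mu>0$ if
\[
x(s_2)-x(s_1)\geq\mu(s_2-s_1)-\tfrac12\quad\text{for all }s_1\leq s_2,
\]
and define decrease likewise. This follows from $x'\geq2\mu+\Oe$ when $\eps$ is small. Such an~$x$ spends time at most $2/\mu$ in each interval of length one. Hence $e^{-|x|/2}$ has integral at most $C/\mu$. The bound improves to $C\zeta(y)/\mu$ over the times with $x\leq y$, and to $Ce^{-y/2}/\mu$ over the times with $x\geq y$.

\begin{lem}\label{lem:pass}
Let $\rho>0$ and let $\eps$ be small.
\begin{enumerate}[(i)]
\item Suppose $v\leq-\frac14+\Oe$. While $\phi\in G$, the level decreases at rate~$\rho/2$. If $\Delta(s_0)\leq4\eta$, then $\Delta(s)\leq\Delta(s_0)+\eta$ for $s\geq s_0$.
\item Suppose $v\geq\frac14+\Oe$, and that the \emph{cone condition} $\Delta\leq\frac12\eta_0\zeta(x)$ holds at time~$s_0$. From then on the level increases at rate $q_0/16$, and $\Delta(s)\leq\Delta(s_0)+\frac\eta2\zeta(x(s))$.
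\item There is a constant $C_0$ such that, if $x(s_0)\leq-L-C_0$, the cone condition holds at the first later time with $x=-L$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By~\eqref{eq:x} we have $x'\leq-q_0/8+\Oe$ on $G\cap\{x\geq x_0\}$, and $x'\leq-\rho+\Oe$ for $x\leq x_0+1$. This gives the first claim. Until $x\leq x_0$, the shape changes by at most $C\rho/q_0\leq\eta/2$, by~\eqref{eq:drift}. Afterwards $x\leq x_0+1$, and by~\eqref{eq:reset} the shape does not exceed the larger of~$\eta$ and its value on entry. In particular $\phi$ never leaves~$G$.

(ii) As long as $\Delta\leq\eta_0\zeta(x)$, we have $x'\geq q_0/8+\Oe$. Then~\eqref{eq:drift} gives $\Delta(s)\leq\Delta(s_0)+C\rho q_0^{-1}\zeta(x(s))$, which is the stated bound. Since $x(s)\geq x(s_0)-\frac12$, this bound is at most $(\frac12e^{1/4}+\frac1{10})\eta_0\zeta(x(s))$. So the inequality $\Delta\leq\eta_0\zeta(x)$ persists.

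(iii) By Lemma~\ref{lem:geom}(ii), $\Delta(s_0)\leq\frac{\eta_0}{10}e^{-L/2}$ if $C_0$ is large. Apply~\eqref{eq:reset} with $\bar x=-L$.
\end{proof}

\section{Arbitrarily Many Coupled Oscillator Populations}\label{sec:many}

\subsection{The heteroclinic cycle and its completion}
Fix $m$ with $3\leq m\leq M$. We call the populations $1,\dots,m$ \emph{active}, with indices modulo~$m$, and the others \emph{idle}. A \emph{state} is a set $I=\{a\}$ or $I=\{a,a+1\}$ of active populations. Choose one splay state for each population. Let $\xi_I$ be the equilibrium with the populations of~$I$ in these splay states and all others in~$\Sp$.

By symmetry the linearization at~$\xi_I$ is block diagonal. Up to $O(\eps)$, a population $\sigma\notin I$ has the $(N-1)$-fold eigenvalue
\[
\lambda_\sigma(I)=\sum_{\tau\in I}K_{\sigma\tau}-\beta-\rho .
\]
For $\sigma\in I$, the expansions in Section~\ref{sec:single} give eigenvalues with real part $v_\sigma/2-\rho$ on the first Fourier component, and $-\rho$ on the other $N-3$ directions, again up to $O(\eps)$. Our standing hypothesis is
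\begin{equation}\tag{H}\label{H}
K_{a+1,a}\geq\tfrac12,\quad K_{a,a+1}\leq-\tfrac12,\quad\rho\neq0,\quad\beta\neq2\rho,\quad\lambda_\sigma(I)\neq0
\end{equation}
for all active~$a$, all states~$I$ and all $\sigma\notin I$.

For active $a$ and $b=a\pm1$, let $\A_{a,b}$ be the set on which $\theta_a\in\Dp$, $\theta_b\in G$, the other active populations are in~$\Ep$, and the idle ones are in~$\Sp$. Let $\A$ be the union of these compact sets, and define
\[
\Net=\text{the union of all complete trajectories contained in }\A .
\]
Each such trajectory stays in a single $\A_{a,b}$. Let $\E_I\subset\Net$ be the invariant set on which the populations of~$I$ are in~$\Dp$, the other active ones in~$\Ep$, and the idle ones in~$\Sp$.

\begin{lem}\label{lem:conn}
Let $\rho>0$, and consider a complete trajectory in $\A_{a,b}$ with $\theta_b\notin\Dp\cup\Ep$. If $b=a+1$, then $x_b$ runs from $+\infty$ to $-\infty$. If $b=a-1$, then $x_b$ runs from $-\infty$ to $+\infty$, and $\Delta_b\leq\frac\eta2\zeta(x_b)$.
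\end{lem}

\begin{proof}
Lemma~\ref{lem:avg} gives $v_b=\beta-K_{ba}+\Oe$. So the first case is Lemma~\ref{lem:pass}(i).

In the second case, once $x_b>x_0+1$ it increases at rate $q_0/16$ forever. Hence $x_b\leq x_0+1$ at all sufficiently early times. For these put $\bar x(s)=\sup_{s'\leq s}x_b(s')$. Letting $s_0\to-\infty$ in~\eqref{eq:reset} gives $\Delta_b(s)\leq\frac{\eta_0}{10}e^{\bar x(s)/2}$. There are arbitrarily early times with $x_b\geq\bar x-1$, and at these the cone condition holds. Now apply Lemma~\ref{lem:pass}(ii).
\end{proof}

\begin{lem}\label{lem:eq}
For weak coupling, $\E_I$ contains finitely many equilibria. They are hyperbolic saddles, and at each of them the populations outside~$I$ are within $O(K)$ of~$\Sp$. Every $\alpha$- or $\omega$-limit set contained in~$\E_I$ is one of these equilibria.
\end{lem}

\begin{proof}
The set $\Ep\setminus\Sp$ consists of $N$ arcs with coordinate $\psi\in(0,2\pi)$. For active $\sigma\notin I$ on one of them,
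\[
\psi'=-\tfrac{N-2}{NK}(1-\cos\psi)-v_\sigma\sin\psi-\tfrac\rho\nu\sin\nu\psi+O(\eps\sin\tfrac\psi2).
\]
By Lemma~\ref{lem:avg}, the variable $w_\sigma=K\cot(\psi/2)$ satisfies
\begin{equation}\label{eq:w}
w_\sigma'=\tfrac{N-2}N-(\lambda_\sigma(I)+\Oe)\,w_\sigma+O(K).
\end{equation}
Hence $\{\theta_\sigma\in\Sp\}$, which corresponds to $|w_\sigma|=\infty$, is an attractor in~$\E_I$ if $\lambda_\sigma(I)<0$, and a repeller otherwise. Its dual consists of the trajectories on which $w_\sigma$ is bounded. On these, variation of constants gives $w_\sigma=\frac{N-2}{N\lambda_\sigma(I)}+O(\eps)$.

On a limit set, each such population is therefore either in~$\Sp$ or on a fixed arc with $w_\sigma$ close to this nonzero value. In that region $d_\sigma=O(K)$, and $1-R_\sigma^2$ is $O(K^2)$ together with its $w_\sigma$-derivative. So the system for the~$w_\sigma$ is $C^1$-close to the hyperbolic linear system $w_\sigma'=\frac{N-2}N-\lambda_\sigma(I)w_\sigma$. The only complete trajectory in the region is thus one equilibrium, hyperbolic in these variables.

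The remaining directions lie in nontrivial isotypic components of the isotropy group. For populations in $\Sp$ or~$\Dp$ the eigenvalues are as at~$\xi_I$, up to $O(\eps)$. For a population on an arc, splitting the cluster has one eigenvalue~$F$ of multiplicity $N-2$, the common value of~$F_{jk}$ within the cluster. The two pairs of neighbors that involve the single oscillator have $F_{jk}=0$ at the equilibrium. So~\eqref{eq:x} gives $-\frac{N-2}NF=-\lambda_\sigma(I)+O(\eps)$, and $F\neq0$. Finally, population $a+1$ has an unstable direction if $I=\{a\}$, and population~$a$ has one if $I=\{a,a+1\}$. Stable directions are provided by populations $a-1$ and $a+1$, respectively.
\end{proof}

\begin{thm}\label{thm:exist}
Let $N\geq3$ and assume~\eqref{H}. For weak coupling, $\Net$ is compact and consists of finitely many hyperbolic equilibria and trajectories connecting them. It contains a heteroclinic cycle
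\[
\Cyc_N=(\xi_{\{1\}},\xi_{\{1,2\}},\xi_{\{2\}},\dots,\xi_{\{m\}},\xi_{\{m,1\}}),
\]
along which all shapes are less than~$2\eta$.
\end{thm}

\begin{proof}
The substitution $(s,\theta)\mapsto(-s,-\theta)$ changes the signs of $\beta$, $\rho$ and $(K_{\sigma\tau})$. It preserves~$\A$, and it preserves~\eqref{H} if the cyclic order of the active populations is reversed. So we may assume $\rho>0$. The first claim then follows from Lemmas~\ref{lem:conn} and~\ref{lem:eq}.

Put population $a$ in~$\Dp$, and all populations except $a$ and $a+1$ in~$\Sp$. In this invariant subspace $\xi_{\{a\}}$ is a source. By Lemma~\ref{lem:geom}(iv), there are points arbitrarily close to it with $\Delta_{a+1}<\eta/2$ and distinct phases in the chosen order. Backward in time the shape of such a point changes arbitrarily little, by~\eqref{eq:drift}. Forward in time it converges to $\xi_{\{a,a+1\}}$ with shape below $2\eta$, by Lemma~\ref{lem:pass}(i).

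Next put population $a+1$ in~$\Dp$, and all populations except $a$ and $a+1$ in~$\Sp$. Here $\xi_{\{a,a+1\}}$ has a two-dimensional unstable manifold~$W^u$, tangent to the first Fourier component. Near the equilibrium $\Delta_a=O(H_a)$ on~$W^u$, so the cone condition holds. By Lemma~\ref{lem:pass}(ii), $W^u\subset\Net$ and $\Delta_a\leq\eta/2$ on it. By Lemma~\ref{lem:eq}, each nontrivial trajectory in~$W^u$ converges to the sink $\xi_{\{a+1\}}$ or to one of $N$ saddles, one on each arc. Within the subspace, the unstable manifolds of these saddles run along the arcs to the sink.

Suppose that no trajectory in~$W^u$ reaches the sink. A trajectory that passes close enough to a saddle converges to that saddle or to the sink. So the points converging to a given saddle form an open subset of the connected set $W^u\setminus\{\xi_{\{a,a+1\}}\}$, and all points converge to the same saddle. This is impossible, because the cyclic symmetry of the splay state preserves~$W^u$ and permutes the saddles cyclically.
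\end{proof}

At every equilibrium of~$\Net$, the frequency in~\eqref{eq:model} or~\eqref{eq:shift} is $\omega-1+O(K)$ for the populations in~$\Dp$ and $\omega+N-1+O(K)$ for the others. So all of them have localized frequency synchrony.

\begin{rem}\label{rem:need}
The configurations with a fixed cyclic order form a simplex whose $N$ vertices all represent~$\Sp$. The same connectedness argument shows that not all of~$W^u$ converges to these vertices. Hence, for $\rho>0$, every compact Lyapunov stable set that contains~$\Cyc_N$ also contains equilibria with a split-off oscillator.
\end{rem}

\subsection{Stability of the completed cycle}
Put $\lambda_b(I)=0$ for $b\in I$. We impose the following conditions.
\begin{enumerate}[(S1)]
\item $\max(\beta,0)<2\rho$, and $\lambda_b(I)<0$ for all active $b\notin I$ with $I\neq\{b-1\}$.
\item $\lambda_{a+1}(\{a\})+\lambda_{a+2}(\{a\})<0$ for all active~$a$.
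\item For each idle $p$ there are an active $b(p)$ and $\kappa_p\in[0,1)$ such that $\lambda_p(I)<\kappa_p\lambda_{b(p)}(I)$ for all states~$I$.
\end{enumerate}
Condition (S1) says that the transverse eigenvalues of the active populations are negative, and (S2) that contraction exceeds expansion. Condition (S3) allows an idle population to be unstable at times, provided that an active one leaves synchrony faster. The relevant initial conditions are
\[
\Upsilon=\big\{\Delta_\sigma\leq2\eta\text{ for all active }\sigma,\quad d_p\leq e^{-\kappa_pH_{b(p)}}\text{ for all idle }p\big\},
\]
with $0\cdot\infty=0$. Fix $c_0\in(0,\frac12)$ such that (S3) also holds with $\hat\kappa_p=(1-c_0)\kappa_p$. Put
\[
V_p=-\log d_p-\hat\kappa_pH_{b(p)},
\]
and $V_p=\infty$ if $d_p=0$. On $\Upsilon$ we have $V_p\geq c_0\log(1/d_p)$.

Call a point of $\Upsilon$ \emph{$X$-admissible} if, for some active $a$ and $b=a\pm1$,
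\begin{itemize}
\item $x_a\leq-X$, $x_\sigma\geq X$ for all active $\sigma\neq a,b$, and $V_p\geq X$ for all idle~$p$;
\item in case $b=a-1$, either $x_b\leq-L-C_0$ or population~$b$ satisfies the cone condition.
\end{itemize}
Along the cycle the populations change sides in the order $a+1$, $a$, $a+2$, $a+1,\dots$, alternately losing and gaining synchrony. Starting with~$b$, call them the \emph{movers} $0,1,2,\dots$. The $n$th \emph{dwell} starts at time~$t_n$, where $t_0=0$, and lasts until mover~$n$ reaches $|x|=L$. We write $\tau_n\leq\infty$ for its length. The $n$th \emph{passage} follows, and ends at the time $t_{n+1}$ when the mover reaches $|x|=L$ on the other side. Dwell~$0$ and passage~$0$ may be empty. The state of a dwell is the set of active populations with negative level.

\begin{prop}\label{prop:trap}
Assume~\eqref{H} and \textup{(S1)--(S3)}. There is $c>0$, independent of~$\eps$, such that the following holds for small~$\eps$, weak coupling and large~$X$. Along the trajectory of an $X$-admissible point all active populations stay in~$G$, and $\tau_n\geq c(X+t_n)$ for $n\geq1$. At each time $s\geq0$ there are $a$ and $b=a\pm1$ with
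\begin{equation}\label{eq:trap}
-x_a,\quad x_\sigma\ \ (\sigma\neq a,b\text{ active}),\quad V_p\ \ (p\text{ idle})\quad\geq\quad c(X+s).
\end{equation}
\end{prop}

\begin{proof}
We argue by continuity. The estimates below are valid as long as all active populations are in~$G$, those other than the mover have $|x|\geq L-1$, and $d_p\leq K\eps$ for all idle~$p$. They show that none of these conditions can be the first to fail. Infinite levels are constant in time and need no estimate.

\emph{Rates.} Choose $\mu>0$ such that all strict inequalities in (S1)--(S3), with $\hat\kappa_p$ in place of~$\kappa_p$, hold with a margin of $3\mu$, and $\mu\leq1/8$. Take $\eps$ so small that each term $\Oe$ below has integral at most $\mu|J|+\frac12$. In a dwell with state~$I$, Lemma~\ref{lem:avg} gives $v_\sigma=\beta-\sum_{\tau\in I}K_{\sigma\tau}+\Oe$. By Lemma~\ref{lem:dyn},
\begin{equation}\label{eq:rates}
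\begin{aligned}
x_\sigma'&=-\lambda_\sigma(I)+\Oe&&\text{for active }\sigma\notin I,\\
x_\sigma'&\leq\max(\beta,0)-2\rho+\Oe&&\text{for $\sigma\in I$ other than the mover},\\
H_\sigma'&=-\lambda_\sigma(I)+\Oe&&\text{for all active }\sigma.
\end{aligned}
\end{equation}
Linearizing at~$\Sp$ gives $(\log d_p)'=\lambda_p(I)+\Oe+O(d_p/K)$. Hence all $V_p$, and $|x_\sigma|$ for all active non-movers, increase at rate~$\mu$ during a dwell.

Since $K_{\sigma\sigma}=0$, the input $v$ of the mover does not depend on its own position. It satisfies the hypothesis of Lemma~\ref{lem:pass}(i) or~(ii) throughout its dwell and passage. We check the shape conditions of that lemma below. Given these, every passage lasts at most $T=(4L+2)/\rho$. At all times $|x_\sigma'|,|V_p'|\leq C$, so a passage changes these quantities by at most~$CT$. We write $C_T$ for constants that may depend on $L$ and~$T$, but not on~$X$.

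\emph{Lengths of the dwells.} At time~$t_1$, all active populations except mover~$0$ have
\[
|x|\geq X+\mu\tau_0-C_T\geq\tfrac\mu2(X+t_1).
\]
Suppose that mover~$n$ has $|x|\geq c_1(X+t_n)$ at time~$t_n$. Then $\tau_n\geq c_1(X+t_n)/C$. At time $t_{n+1}$, all other active populations therefore have
\begin{equation}\label{eq:step}
|x|\geq\mu\tau_n-C_T\geq c_2(X+t_{n+1}),
\end{equation}
where $c_2$ depends only on $c_1$, $\mu$ and~$C$. One of them is mover $n+1$.

This step loses a constant factor, which we recover from (S2). Let dwell~$n$ have state~$\{a\}$, and put $z_n=x_{a+1}(t_n)$. By~\eqref{eq:rates},
\[
z_n-L\leq(\lambda_{a+1}(\{a\})+\mu)\tau_n+\tfrac12 .
\]
Population $a+2$ starts this dwell with level at least~$L$. It gains at least $(\lambda_{a+1}(\{a\})+2\mu)\tau_n-\frac12$ in it, and at least $\mu\tau_{n+1}-\frac12$ in the next dwell. It is mover $n+2$. So, as long as $\tau_n$ is large,
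\[
z_{n+2}\geq z_n+\mu(\tau_n+\tau_{n+1})-C_T\geq z_n+\tfrac\mu2(t_{n+2}-t_n).
\]
The first such dwell with $n\geq1$ has $n\leq2$. By induction, $z_n\geq c_1(X+t_n)$ for all of them, with a fixed $c_1\leq\mu/2$. Applying~\eqref{eq:step} at most twice gives a fixed $c_2>0$ with the following property. For every $n\geq1$ we have $\tau_n\geq c_2(X+t_n)$, and at time~$t_n$ all active populations except mover $n-1$ have $|x|\geq c_2(X+t_n)$. In particular, the losses during passages are small compared with the gains during dwells, and $V_p\geq c(X+s)$.

\emph{Shapes.} A population with $x\leq-L+1$ has $\Delta\leq C\eps\leq\eta/2$. A mover $n\geq1$ that gains synchrony starts its dwell below $-L-C_0$. By Lemma~\ref{lem:pass}(ii) and~(iii), its shape stays at most~$\eta$ until it arrives. If mover~$0$ gains synchrony, admissibility gives the same conclusion with the bound~$3\eta$.

A population then remains near~$\Ep$ for at most $2m$ dwells. In each of them its level is at least $L-1$, and increases or decreases at rate~$\mu$. By~\eqref{eq:drift} its shape changes by at most $Ce^{-L/2}/\mu$. During the passages of other populations its level is at least a fixed multiple of~$X$, so the change is smaller still. The total change is at most~$\eta$. Hence every passage toward~$\Dp$ starts with $\Delta\leq4\eta$, and by Lemma~\ref{lem:pass}(i) it stays in~$G$.

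\emph{The bound~\eqref{eq:trap}.} For $s\leq t_1$, take the pair $a,b$ from the definition of admissibility. For $n\geq1$, let $s=t_n+t\leq t_{n+1}$. Mover~$n$ has $|x|\geq c_2(X+t_n)-Ct$. Mover $n-1$ has $|x|\geq\mu\min(t,\tau_n)-C_T$. All other active populations have $|x|\geq c(X+s)$. If $t\leq c_2(X+t_n)/(2C)$, let $b$ be mover $n-1$. Otherwise let $b$ be mover~$n$. In both cases~\eqref{eq:trap} holds for a suitable fixed~$c$.
\end{proof}

\begin{thm}\label{thm:main}
Let $N\geq3$, and assume~\eqref{H} and \textup{(S1)--(S3)}. For weak coupling the following hold.
\begin{enumerate}[(i)]
\item $\Net$ is asymptotically stable relative to~$\Upsilon$. If $N=3$ and there are no idle populations, it is asymptotically stable.
\item $\Upsilon$ has positive lower density at every point of~$\Cyc_N$. In particular, $\Net$ is f.a.s. For $N=3$, the share of the complement of~$\Upsilon$ in a ball of radius~$h$ about such a point is $O(h^{1/\kappa-1})$, for any $\kappa\in(0,1)$ with $\kappa\geq\kappa_p$ for all~$p$.
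\item Almost every trajectory that starts in~$\Upsilon$ near~$\Net$ visits the states $\{1\},\{1,2\},\{2\},\dots$ in cyclic order forever. The lengths of its dwells grow at least geometrically.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Points of $\Upsilon$ near~$\Net$ are $X$-admissible, with $X\to\infty$ as the distance tends to zero. Only the cone condition for $b=a-1$ needs comment. For $x_b\geq x_0$ it follows from $\Delta_b\leq2\eta$. In the compact range $-L-C_0\leq x_b\leq x_0$ it holds strictly on~$\Net$, by Lemma~\ref{lem:conn}, and hence nearby.

By~\eqref{eq:trap} and Lemma~\ref{lem:geom}, the trajectory is within $Ce^{-c(X+s)/2}$ of~$\A$ at time~$s$. Its $\omega$-limit set is thus an invariant subset of~$\A$, and lies in~$\Net$. Suppose that trajectories starting in~$\Upsilon$ ever closer to~$\Net$ are outside a fixed open neighborhood of~$\Net$ at times~$s_j$. Then $s_j\to\infty$, since $\Net$ is invariant. Any limit of their positions at these times has its complete trajectory in~$\A$. So it lies in~$\Net$, a contradiction.

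(ii) At a point of~$\Cyc_N$, each active population is either in~$\Sp$, or has distinct phases and shape below~$2\eta$. By Lemma~\ref{lem:geom}(iv), the shape conditions hold on a share of the ball that is bounded below. For $N=3$ they hold everywhere. If the condition on~$d_p$ fails in the ball, then $e^{-\kappa H_{b(p)}}<h$. Two oscillators of population $b(p)$ are then within $Ch^{1/\kappa}$ of each other. This happens on a share $O(h^{1/\kappa-1})$.

(iii) If a dwell with state~$I$ lasts forever, then the $\omega$-limit set lies in~$\E_I$, by~(i) and Lemma~\ref{lem:conn}. By Lemma~\ref{lem:eq}, the trajectory lies in the stable manifold of one of finitely many saddles, which is a null set. The growth follows from $\tau_n\geq c(X+t_n)$.
\end{proof}

For example, take $m=M$ and $K_{a+1,a}=1$, and let all other off-diagonal entries be~$-1$. Then the hypotheses hold for every $M\geq3$ as soon as $-\rho<\beta<2\rho$.

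\subsection{Stability of the cycle for three oscillators per population}
Let $N=3$. Let $\overline\Cyc_3$ be the set on which some active population~$a$ is in~$\Dp$, and all populations other than $a$ and one neighbor $a\pm1$ are in~$\Sp$. This is the closure of the union of all connections between consecutive equilibria~$\xi_I$ and their symmetric copies. Indeed, in each of these two-dimensional subspaces, all trajectories outside finitely many curves are such connections.

The set $\overline\Cyc_3$ is not Lyapunov stable. It contains the equilibrium with population $a+1$ in~$\Dp$ and population~$a$ on an arc, and population $a+2$ is unstable there. Nevertheless few trajectories make use of this instability.

\begin{thm}\label{thm:eas}
Let $N=3$, and assume~\eqref{H} and \textup{(S1)--(S3)}. For weak coupling, $\overline\Cyc_3$ is e.a.s.
\end{thm}

\begin{proof}
Let $h$ be small and $X=c_0\log(1/h)$. The tube $B_h=B_h(\overline\Cyc_3)$ has measure comparable to $h^{2M-2}$, and its points in~$\Upsilon$ are $X$-admissible. As in Theorem~\ref{thm:main}(ii), the share of~$B_h$ outside~$\Upsilon$ tends to zero. For a large constant~$C_1$, so does the share on which some $|x_\sigma|$ or $\log(1/d_p)$ exceeds $C_1X$. Discard these two sets.

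For active $\sigma$ put $y_\sigma=H_\sigma+\log d_\sigma$. Call a remaining point \emph{good} if
\begin{equation}\label{eq:good}
y_\sigma(s)\leq\tfrac c2(X+s)\quad\text{for all active $\sigma$ and all }s\geq0 .
\end{equation}
Then $x_\sigma\geq c(X+s)$ implies $d_\sigma\leq e^{-c(X+s)/2}$. By~\eqref{eq:trap}, the trajectory of a good point is within $Ce^{-c(X+s)/2}$ of~$\overline\Cyc_3$ at time~$s$. It suffices to show that the share of bad points in~$B_h$ tends to zero. The good points of the shells $B_h\setminus B_{h/2}$, $h=2^{-j}$, then form the set required for e.a.s.

\emph{An almost invariant measure.} Let $\mm$ have the density $\prod_\sigma f_\sigma\prod_pd_p^{-2}$, where $\sigma$ runs over the active populations, $p$ over the idle ones, and
\[
f=e^{3H-x}=\frac{e^{2H}}{1-e^{-H}} .
\]
Near $\Dp$, $f$ is comparable to $\dist(\phi,\Dp)^{-2}$. Away from~$\Dp$, let $u=\min\chi_{jk}/d$. Then $e^{-3H}\asymp d^3u$ and $e^{-3y}\asymp u$, and $f\,\mathrm d\phi$ is comparable to $u^{-2/3}\,\mathrm du\,\mathrm d(\log d)$. Consequently, for $B\geq1$ and $y_*\geq0$,
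\begin{equation}\label{eq:meas}
\mm\big\{\text{all }|x_\sigma|,\,|\log d_p|\leq B,\ \text{some }y_\sigma\geq y_*\big\}\leq CB^Me^{-y_*}.
\end{equation}
On $B_h$ the density is at least $h^{-(2M-2)}/C$.

The divergence of~\eqref{eq:nf} with respect to~$\mm$ has one term for each population. For an active one it is $\dv_\sigma+3H_\sigma'-x_\sigma'$. By~\eqref{eq:div} and Lemma~\ref{lem:dyn}, the part of the field with factor~$K^{-1}$ does not contribute. At~$\Sp$ the linearization of the rest is a real scalar~$\lambda$, by symmetry, so $\dv_\sigma=2\lambda$ and $H'=x'=-\lambda$. At~$\Dp$ it is a complex scalar with some real part~$\lambda$, so $\dv_\sigma=x'=2\lambda$ and $H'=0$ in the limit. The term vanishes in both cases, whatever the other populations do. It is therefore bounded by $C\min(d_\sigma,e^{x_\sigma/2})$. In the same way, the term of an idle population is $O(d_p/K)$, and by~\eqref{eq:trap} its integral is at most one.

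\emph{The Jacobian.} Suppose that~\eqref{eq:good} holds up to time~$s$. Let $J$ be the part of dwell~$j$ before~$s$, and put $y_j=\frac c2(X+\min(s,t_{j+1}))$. On $J$ the level of every active population increases or decreases at a fixed rate. For a mover near~$\Dp$, this holds because the cone condition is automatic for $N=3$. So populations near~$\Dp$ contribute at most~$C$ to the integral of the divergence over~$J$.

A population near~$\Ep$ has $H\geq\mu\dist(\cdot,\partial J)$, and hence $d\leq\exp(y_j-\mu\dist(\cdot,\partial J))$. Within $y_j/\mu$ of the ends of~$J$ we use Lemma~\ref{lem:avg}, and elsewhere this bound. We get
\[
\int_Jd\,\mathrm ds\leq2\eps(1+y_j/\mu)+2/\mu .
\]
Each passage contributes at most~$C_T$. Since $X+t_{j+1}\geq(1+c)(X+t_j)$ for $j\geq1$, we have $\sum_jy_j\leq C(X+s)$, and at most $C(1+s/X)$ dwells begin before~$s$. The $\mm$-Jacobian of the time-$s$ map is thus at least
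\[
\exp\big(-C\eps(X+s)-C_T(1+s/X)\big)\geq e^{-c(X+s)/4},
\]
if $\eps$ is small and $X$ is large. Here it matters that $c$ does not depend on~$\eps$.

\emph{The bad points.} Let $\mathcal B_k$ be the set of bad points for which the infimum of the times violating~\eqref{eq:good} lies in $[k,k+1)$. The derivative of~$y_\sigma$ is bounded by a constant~$C_K$ depending on~$K$. So at time~$k$ these points lie in the set in~\eqref{eq:meas} with $B=C(X+k)$ and $y_*=\frac c2(X+k)-C_K$. The flow is injective, so
\[
\sum_{k\geq0}\mm(\mathcal B_k)\leq Ce^{C_K}\sum_{k\geq0}(X+k)^Me^{-c(X+k)/4}.
\]
This tends to zero as $h\to0$. By the lower bound for the density, the bad points have Lebesgue measure $o(h^{2M-2})$.
\end{proof}

\section{Three Coupled Oscillator Populations}\label{sec:three}

Let $M=m=3$, $K_{\sigma,\sigma-1}=1$ and $K_{\sigma,\sigma+1}=-1$, as in~\cite{Bick18,BL}. Then
\[
\Cyc_N=(\Dp\Sp\Sp,\Dp\Dp\Sp,\Sp\Dp\Sp,\Sp\Dp\Dp,\Sp\Sp\Dp,\Dp\Sp\Dp),
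\]
and $\Upsilon$ is the set on which all three shapes are at most~$2\eta$.

\begin{thm}\label{thm:three}
Let $N\geq3$, $\rho\neq0$ and $\beta\notin\{-\rho,2\rho\}$. For weak coupling the cycle $\Cyc_N\subset\Net$ exists, and the following hold.
\begin{enumerate}[(i)]
\item $\Net$ is asymptotically stable relative to~$\Upsilon$ if and only if $-\rho<\beta<2\rho$. In that case all conclusions of Theorem~\ref{thm:main} hold.
\item $\Net$ is completely unstable if $\beta<-\rho$ or $\beta>(N-1)\rho$.
\item Let $N=3$. If $-\rho<\beta<2\rho$, then $\Net$ is asymptotically stable and $\overline\Cyc_3$ is e.a.s. Otherwise both are completely unstable.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\lambda_{a+1}(\{a\})=1-\beta-\rho$, $\lambda_{a+2}(\{a\})=-1-\beta-\rho$ and $\lambda_{a+2}(\{a,a+1\})=-\beta-\rho$. So~\eqref{H} holds, and (S1) and (S2) together are equivalent to $-\rho<\beta<2\rho$.

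We prove~(ii) first. Fix the cyclic orders, and let $\mm_\gamma$ have the density $\exp(\gamma\sum_\sigma H_\sigma)$ on the corresponding product of simplices. This measure is finite for $\gamma<N-1$. Indeed, for $\gamma>0$ the density has a singularity of order $\gamma/N<1$ along each face, and of total degree~$\gamma$ at each vertex of an $(N-1)$-simplex. By~\eqref{eq:x} and~\eqref{eq:div}, the divergence with respect to~$\mm_\gamma$ is the continuous function
\[
\sum_\sigma\Big(v_\sigma\big(1-(N-\gamma)R_\sigma^2\big)+\rho\big(\dv Y+\gamma\Psi\big)(\theta_\sigma)\Big)+O(\eps).
\]
A population in~$\Dp$ contributes $v_\sigma-(N-1)\rho$, and one in~$\Sp$ contributes $-(N-1-\gamma)(v_\sigma+\rho)$. At an equilibrium of~$\Net$ with $j\in\{1,2\}$ populations in~$\Dp$, the terms~$\Gamma_\sigma$ cancel within each of these two groups. The divergence there is
\[
j\big(\beta-(N-1)\rho\big)-(3-j)(N-1-\gamma)(\beta+\rho)+O(\eps).
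\]
If $\beta<-\rho$, take $\gamma$ very negative. If $\beta>(N-1)\rho$, take $\gamma$ close to $N-1$. For weak coupling, the divergence is then positive at all equilibria of~$\Net$.

By Theorem~\ref{thm:exist} and Poincar\'e recurrence, every invariant probability measure on~$\Net$ is carried by the equilibria. So for some $s_1$, the integral of the divergence over $[0,s_1]$ exceeds one on~$\Net$, and hence on a neighborhood~$U$. The set of points that stay in~$U$ forever is mapped into itself by the time-$s_1$ map, with Jacobian at least~$e$. Its measure is finite, and must therefore be zero. This proves~(ii).

Sufficiency in~(i) is Theorem~\ref{thm:main}. If $\beta<-\rho$, stability fails by~(ii), because $\Upsilon$ has positive measure near~$\Net$. If $\beta>2\rho$, then $\Dp\Sp\Sp$ has an unstable manifold in the subspace where populations $2$ and~$3$ are synchronized. Its points near $\Dp\Sp\Sp$ belong to~$\Upsilon$, while the subspace meets~$\Net$ only in the copies of $\Dp\Sp\Sp$. So stability fails again. Part~(iii) follows from~(i), (ii) and Theorem~\ref{thm:eas}.
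\end{proof}

In the original parameters the stability condition is $-\hat r<\cos\alpha<2\hat r$, where $\hat r=(-1)^{\nu/2+1}\nu r$. For $N=\nu=2$, the condition of~\cite{BL} is $|\cos\alpha|<\hat r$ to leading order. For $\alpha=\frac\pi2$ and every~$N\geq3$, the set~$\Net$ is stable relative to~$\Upsilon$ if $\hat r>0$ and completely unstable if $\hat r<0$.

\section{Four Coupled Oscillator Populations}\label{sec:four}

Now let $M=4$, with the coupling matrix of~\cite{BL},
\[
(K_{\sigma\tau})=\begin{pmatrix}0&-1&1&1\\1&0&-1&-1\\-1&1+\delta&0&-1\\-1&1-\delta&-1&0\end{pmatrix}.
\]
We may take $(1,2,3)$ or $(1,2,4)$ as the active populations. Denote the corresponding objects by $\hat\Cyc_N,\hat\Net$ and $\check\Cyc_N,\check\Net$. Exchanging populations $3$ and~$4$ swaps them and changes the sign of~$\delta$.

\begin{thm}\label{thm:four}
Let $N\geq3$, $-\rho<\beta<2\rho$ and $|\delta|<\beta+\rho$. For weak coupling, the cycles $\hat\Cyc_N$ and $\check\Cyc_N$ exist. They form a heteroclinic network with the common connections $\Dp\Sp\Sp\Sp\to\Dp\Dp\Sp\Sp\to\Sp\Dp\Sp\Sp$.

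Suppose in addition that $\delta>0$, and fix $\kappa$ with
\[
\kappa_*:=\frac{1-\delta-\beta-\rho}{1+\delta-\beta-\rho}<\kappa<1 .
\]
Then for weak coupling $\hat\Net$ is asymptotically stable relative to
\[
\{\Delta_1,\Delta_2,\Delta_3\leq2\eta,\ d_4\leq e^{-\kappa H_3}\},
\]
and almost all nearby trajectories from this set switch forever. The local stability index of~$\hat\Net$ along~$\hat\Cyc_N$, where defined, is nonnegative. For $N=3$ it is at least $1/\kappa-1$, and the closure of the cycle through population~$3$ is e.a.s.
\end{thm}

\begin{proof}
For the active populations $(1,2,3)$, the numbers $\lambda_\sigma(I)+\beta+\rho$ are
\[
\begin{array}{c|cccccc}
I&\{1\}&\{1,2\}&\{2\}&\{2,3\}&\{3\}&\{3,1\}\\\hline
\sigma=1&&&-1&0&1&\\
\sigma=2&1&&&&-1&0\\
\sigma=3&-1&\delta&1+\delta&&&\\
\sigma=4&-1&-\delta&1-\delta&-\delta&-1&-2
\end{array}
\]
Since $|\delta|<\beta+\rho\leq\frac14$, conditions~\eqref{H}, (S1) and (S2) hold for both choices of active populations. Theorem~\ref{thm:exist} gives the two cycles, and the two common connections can be chosen to be the same.

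For $\delta>0$ we check (S3) with $b(4)=3$. In the states $\{1\}$ and $\{1,2\}$ we have $\lambda_4\leq\lambda_3<0$, and $\kappa<1$ suffices. In the state~$\{2\}$ the condition is $\kappa>\kappa_*$. In the three states that contain population~$3$ we have $\lambda_4<0$. Now apply Theorems~\ref{thm:main} and~\ref{thm:eas}.
\end{proof}

For $N=2$, the index found in~\cite{BL} along the connection into $\Sp\Dp\Sp\Sp$ is $1/\kappa_*-1$ to leading order in~$K$. Our lower bound for $N=3$ comes arbitrarily close to this value as the coupling tends to zero.

\section{Discussion}\label{sec:disc}

Heteroclinic switching of localized frequency synchrony persists, and is attracting, for populations of any finite size. The mechanism is that each stay near a splay state resets the cross-ratios of a population. Until its next stay they drift by only $O(\rho)$, since the drift vanishes on~$\Ep$. Thus only the cluster states with one split-off oscillator are ever approached, and on average these act on the other populations like full synchrony.

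Our results are perturbative. We have not computed $\rho_0$ or the admissible size of~$K$, and both depend on~$N$, so nothing follows for the mean-field limit of~\cite{BBK}. Three further questions remain open. First, for $N\geq4$ we prove attraction to~$\Net$, but not to the closure of the cycle alone. The volume argument of Theorem~\ref{thm:eas} fails there because the cross-ratios contract. Second, for three populations with $N\geq4$ and $2\rho<\beta\leq(N-1)\rho$, we show that relative stability fails, but not that $\Net$ is completely unstable. Third, for four populations we do not decide whether the weaker of the two cycles is f.a.s., nor treat stability at $\delta=0$.

\appendix

\section{The Equations for Weak Coupling}\label{app}

Fix $\beta$ and~$\rho$. Then $\alpha=\frac\pi2+O(K)$ and $r=O(K)$. Since $\nu$ is even, both $g(\vartheta+K\Gamma_\sigma)$ and $g(\vartheta)+K\Gamma_\sigma\cos(\vartheta+\alpha)$ equal
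\[
\cos\vartheta+K(\beta-\Gamma_\sigma)\sin\vartheta+\frac{K\rho}\nu\sin\nu\vartheta+O(K^2),
\]
together with their derivatives in the phases. Including the term $j=k$ in the sums, or dropping~$\omega$, changes the velocities of all oscillators of a population by the same amount. This does not affect the phase differences. Finally, $\sum_je^{i(\theta_{\sigma,j}-\theta_{\sigma,k})}=NZ_\sigma e^{-i\theta_{\sigma,k}}$. Dividing by $NK$ gives~\eqref{eq:nf} with an equivariant remainder~$W$ of size $O(K)$.

\end{document}
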